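# High-spin mesons and the Lorentz structure of confinement in the Covariant Spectator Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The masses $\mu$ of quark-antiquark states with large spin $J$ are derived from the one-channel equation of the Covariant Spectator Theory (CST), with its full Dirac structure and retardation. The kernel contains one-gluon exchange, a constant $C$, and linear confinement of strength $\sigma$ with a Lorentz-vector fraction $0\le y<1/2$. Under an explicit bound on the couplings, which the published fits satisfy, we prove a closed mass formula whose error stays bounded as $J\to\infty$. For $y=0$ it gives $\mu^2\simeq3\sqrt3\,\sigma(1-C/m_1)J$, where $m_1$ is the mass of the on-shell quark. For $y>0$ the mass itself is linear in the spin, $\mu\simeq2y\sigma J/m_1$. Asymptotically linear Regge trajectories therefore require $y=0$, whereas fits to the low-spin spectrum allow any $y$ between 0 and 0.3.

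## 1 Introduction

Linear Regge trajectories are one of the main reasons for using a linear confining potential in relativistic quark models. Which Lorentz structures produce them depends on the bound-state equation. For a light quark bound to a static source, mixing scalar and time-like vector confinement only changes the slope [1]. Similar behavior was found numerically for two quasipotential equations with instantaneous kernels [2], whereas scalar confinement gives nonlinear trajectories in the Salpeter equation [3]. Retarded scalar-vector confinement has been studied semiclassically with Fokker actions [4].

In the Covariant Spectator Theory (CST) [5], Stadler, Leitão, Peña and Biernat fitted heavy and heavy-light mesons with $J\le1$ [6,7]. Vector fractions $y$ between 0 and 0.3 gave fits of the same quality, and they concluded that the masses do not constrain $y$ tightly. The most recent calculation reaches $J=3$, with a running coupling and purely scalar confinement [8]. Uzzo and Gross studied the stability of the equation for mixed confinement, with retardation neglected [9]. To our knowledge, the high-spin spectrum of the covariant equation has not been determined. We determine it here, and find that it separates $y=0$ from every $y>0$.

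We first write the CST equation on the mass hyperboloid of the on-shell quark, using the Fourier analysis of Shapiro and of Kadyshevsky, Mir-Kasimov and Skachkov [10]. Next we bound its eigenvalues from both sides, with a min-max principle of Talman's type [11,12]. Finally, we extract the trajectories and apply them to the fitted models.

## 2 The one-channel CST equation on the mass hyperboloid

With quark 1 on its positive-energy mass shell, the vertex function of a meson with momentum $P=(\mu,\mathbf 0)$ satisfies [6]

$$\Gamma(\hat p_1,p_2)=-\int\frac{d^3k}{(2\pi)^3}\frac{m_1}{E_{1k}}\,\mathcal V(p,k)\,\Lambda_1(\hat k_1)\Gamma(\hat k_1,k_2)S_2(k_2).\tag{1}$$

Here $p_2=\hat p_1-P$, $\Lambda_1$ is the positive-energy projector of quark 1, and $S_2$ is the propagator of quark 2, of mass $m_2$. The kernel is

$$\mathcal V=\big[(1-y)(\mathbf 1\otimes\mathbf 1+\kappa\,\gamma^5\otimes\gamma^5)-y\,\gamma^\mu\otimes\gamma_\mu\big]V_{\rm L}+\gamma^\mu\otimes\gamma_\mu\,(V_{\rm OGE}+V_{\rm C}).\tag{2}$$

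In terms of $t=-(\hat p_1-\hat k_1)^2$, the linear and one-gluon-exchange (OGE) parts are

$$V_{\rm L}=-8\pi\sigma\Big[\frac1{t^2}-\frac1{\Lambda_L^4+t^2}\Big],\qquad V_{\rm OGE}=4\pi\alpha_s(t)\Big[\frac1t-\frac1{t+\Lambda_G^2}\Big].$$

$V_{\rm L}$ includes the usual $\delta$-function subtraction, which makes it annihilate constants, and $V_{\rm C}$ acts as $C$ times the identity. The signs are those of [6], with nonrelativistic limit $\sigma r-\alpha_s/r-C$ and $\sigma>0$.

The coupling $\alpha_s$ is either a positive constant or $1/[\beta_0\ln(\tau+t/\Lambda_{\rm QCD}^2)]$ with $\tau>1$. References [6,7] use $\kappa=1$, $\Lambda_L=\Lambda_G=2m_1$ and a constant coupling. Reference [8] uses $\kappa=y=0$ and the running one.

Until Sec. 4 we set $m_1=1$. We write $\hat p_1=(\cosh\chi,\,s\,\mathbf e)$, with $s=\sinh\chi$ and $|\mathbf e|=1$. The invariant measure is $d^3p/E_{1p}$. If $x$ is the hyperbolic distance between two momenta, $\Delta=\chi-\chi'$ and $z=\mathbf e\cdot\mathbf e'$, then

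$$t=4\sinh^2(x/2)=t_0+2ss'(1-z),\qquad t_0=4\sinh^2(\Delta/2).$$

An integral operator with kernel $F(t)$ is a function of $\lambda=(-\nabla^2-1)^{1/2}\ge0$, where $\nabla^2$ is the Laplacian of the hyperboloid [10]:

$$\hat F(\lambda)=\frac{4\pi}{\lambda}\int_0^\infty F\,\sinh x\,\sin\lambda x\,dx.\tag{3}$$

For example, $e^{-kx}/(4\pi\sinh x)$ is the kernel of $(\lambda^2+k^2)^{-1}$. On a partial wave $s^{-1}f(\chi)Y_{lm}(\mathbf e)$, the operator acts on $f\in L^2(d\chi)$ as $F_l=\hat F(\lambda_l)$, where

$$\lambda_l^2=-\partial_\chi^2+r_l^2,\qquad r_l=\frac{\sqrt{l(l+1)}}{s},\qquad F_l(\chi,\chi')=2\pi ss'\int_{-1}^1F\,P_l(z)\,dz.\tag{4}$$

Let $W$ and $G$ be the operators defined by $V_{\rm L}$ and $V_{\rm OGE}$ with the measure of (1). Including the subtraction,

$$\hat W(\lambda)=\frac{4\sigma}{\pi}\int_0^\infty\Big[\frac1{t^2}-\frac1{\Lambda_L^4+t^2}\Big]\sinh x\,\Big(\sinh x-\frac{\sin\lambda x}{\lambda}\Big)dx\ \ge0.$$

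We subtract $\hat W(0)$, integrate the $t^{-2}$ term by parts, and use $\int_0^\infty(1-\cos\lambda x)\,dx/t=(\pi\lambda\coth\pi\lambda-1)/2$. The result is

$$W=\sigma\Omega+w_0+D,\qquad \Omega=\lambda\coth\pi\lambda,\qquad w_0=\hat W(0)-\frac\sigma\pi-\hat D(0),\tag{5}$$

where $D$ has the kernel $\sigma/[\pi^2(\Lambda_L^4+t^2)]$. Note that $\lambda\le\Omega\le\lambda+\min(1,1/\lambda)$. The same calculation shows that $\Omega$ is the increasing limit, as $\epsilon\downarrow0$, of a constant minus the operator with kernel $\pi^{-2}(t+\epsilon)^{-2}$.

The kernels of $D$ and $G$ are positive, so $|\hat D|\le\hat D(0)$ and $|\hat G|\le\hat G(0)$. An integration by parts gives

$$\hat D(0)=\frac{2\sigma}{\pi\Lambda_L^2}\int_0^\infty\arctan\frac{\Lambda_L^2}{t}\,dx\le\frac{\sqrt2\,\sigma}{\Lambda_L},$$

$$\hat G(0)\le\frac{\alpha_s(0)}\pi\int_0^\infty\ln\Big(1+\frac{\Lambda_G^2}t\Big)dx\le\alpha_s(0)\Big[\frac\pi2+\frac{\Lambda_G^2-4}{2\pi}\Big].$$

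The first bound uses $t\ge x^2$. The second uses the tangent at $\Lambda_G^2=4$ of a concave function of $\Lambda_G^2$.

Both $\hat D$ and $\hat G$ are $O(1/(1+\lambda))$. For $D$ this holds because $D\sinh x$ is integrable. The function $G\sinh x$ is decreasing and $O(1/x)$, so the integral in (3) lies between zero and the bounded contribution of its first half period.

We define the wave function $\psi\in\mathbb C^2\otimes\mathbb C^4$ as $\bar u_1\Gamma S_2$, charge conjugated on line 2. The conjugation reverses the sign of $\gamma_2^\mu$. After multiplication by $\beta_2$, Eq. (1) becomes $H\psi=\mu\psi$, with

$$H=U^\dagger(\Theta_VM_1+\Theta_SM_2)\,U,\qquad \Theta_V=1-\boldsymbol\alpha_1\cdot\boldsymbol\alpha_2,\qquad\Theta_S=\beta_1\beta_2(1+\kappa\gamma_1^5\gamma_2^5),\tag{6}$$

$$M_1=1-C+yW-G,\qquad M_2=m_2+(1-y)W.$$

Here $U=e^{\chi\,\boldsymbol\alpha_1\cdot\mathbf e/2}U_0$ is the matrix of positive-energy spinors of quark 1, and $U_0$ embeds $\mathbb C^2$ as the upper components. The kinetic terms are contained in $U^\dagger\Theta_VU=\cosh\chi-s\,\boldsymbol\alpha_2\cdot\mathbf e$ and $U^\dagger\Theta_SU=\beta_2$.

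The norm of [6] is, up to a factor, the invariant $L^2$ norm of $\psi$. The operator $H$ is symmetric on smooth functions of compact support. It maps them into $L^2$, because all kernels are $O(t^{-2})$ at large $t$.

By (5), $M_1=A+K$, and $M_2$ equals $B$ plus a bounded operator, where

$$A=m+y\sigma\Omega,\qquad B=(1-y)\sigma\Omega,\qquad K=yD-G,\qquad m=1-C+yw_0.$$

We assume throughout that

$$0\le y\le y_0<\tfrac12,\qquad\delta\equiv1-C-\alpha_s(0)\Big[\frac\pi2+\frac{\Lambda_G^2-4}{2\pi}\Big]-y_0\sigma\Big(\frac1\pi+\frac{2\sqrt2}{\Lambda_L}\Big)>0.\tag{7}$$

The bounds above then give $\hat M_1(\lambda)\ge y\sigma\lambda+\delta$ and $m\ge\delta$.

Now fix $J\ge2$, $J_z$ and the parity. The spin-angular functions form a four-dimensional space, on which $\boldsymbol\alpha_2\cdot\mathbf e$ and $\beta_2$ are anticommuting involutions. Hence $s\psi=\xi+\beta_2\eta$, where $\xi(\chi)$ and $\eta(\chi)$ lie in the two-dimensional eigenspace $\boldsymbol\alpha_2\cdot\mathbf e=-1$.

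The space $\mathcal D$ of smooth pairs $(\xi,\eta)$ with compact support in $0<\chi<\infty$ is the orthogonal sum of

$$\mathcal D_+=\{(\zeta,e^{-\chi}\zeta)\},\qquad\mathcal D_-=\{(-e^{-\chi}\zeta,\zeta)\}.$$

In the states of $\mathcal D_-$, quark 2 has only lower components in the rest frame of quark 1. We define

$$\mu_-=\sup_{\psi\in\mathcal D_-}\frac{\langle\psi,H\psi\rangle}{\|\psi\|^2},\qquad\mu_{J,n}=\inf_{\substack{X\subset\mathcal D_+\\ \dim X=n}}\ \sup_{\psi\in X+\mathcal D_-}\frac{\langle\psi,H\psi\rangle}{\|\psi\|^2}.\tag{8}$$

Theorem 1 of Dolbeault, Esteban and Séré [12] applies to any symmetric operator with such a splitting. If $\mu_-<\mu_{J,1}$, the operator has a distinguished, Friedrichs-type self-adjoint extension. The bottom of its essential spectrum above $\mu_-$ is $\lim_n\mu_{J,n}$. Its eigenvalues between $\mu_-$ and that limit are exactly the $\mu_{J,n}$ lying there, with multiplicity. This is the prescription that defines the Dirac-Coulomb operator, and we use it to define the meson masses.

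With $L=\sqrt{J(J+1)}$, and $m_1$ shown explicitly, let

$$\mu_{\rm cl}(J)=\min_{r>0}\Big\{\sqrt{(m+y\sigma r)^2+Q^2}+\sqrt{(1-y)^2\sigma^2r^2+Q^2}\Big\},\qquad Q=\frac{(m+y\sigma r)L}{m_1r}.\tag{9}$$

**Theorem.** *Assume (7). There are constants $J_0$, $c$ and $c_n$, independent of $J$ and $y$, such that the following holds for $J\ge J_0$ and either parity. One has $\mu_-\le c$, the spectrum above $\mu_-$ is discrete and consists of the masses $\mu_{J,n}$, and*

$$\mu_{\rm cl}(J)-c\ \le\ \mu_{J,n}\ \le\ \mu_{\rm cl}(J)+c_n,\qquad n=1,2,\dots\tag{10}$$

## 3 Bounds on the masses at large spin

In this section $c$ denotes constants independent of $l$, $J$ and $y$. We write $X\lesssim Y$ for $X\le cY$, and $X\asymp Y$ if also $Y\lesssim X$. Test functions are smooth and have compact support.

**Comparison of $\lambda_l$ with $r_l$.** Let $l\ge1$. We have $\lambda_l^2\ge r_l^2$, and expanding $\|f'-r_lf\|^2\ge0$ gives $\lambda_l^2\ge r_l\coth\chi$. The square root preserves operator inequalities and the inverse reverses them. Therefore

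$$\lambda_l\ge r_l,\qquad(\lambda_l+u)^{-1}\le(r_l+u)^{-1}\quad(u\ge0),\qquad\lambda_l^{-2}\le r_l^{-1}.\tag{11}$$

For an upper bound we use

$$\langle f,\lambda_lf\rangle=\frac2\pi\int_0^\infty\min_g\big(u^{-2}\|\lambda_lg\|^2+\|f-g\|^2\big)\,du$$

and insert $g=u^2f/(r_l^2+u^2)$. Since $|r_l'|=r_l\coth\chi$, this gives

$$\langle f,\lambda_lf\rangle\le\langle f,r_lf\rangle+\int\frac{(|f'|+2\coth\chi\,|f|)^2}{2r_l}\,d\chi.\tag{12}$$

**Changing $l$ by one unit.** For $F=\Omega$, $D$ or $G$ we show that

$$\iint|F_{l+1}-F_l|(\chi,\chi')\,e^{(\chi+\chi')/2}|f(\chi)||f(\chi')|\,d\chi\,d\chi'\lesssim\int\coth\chi\,|f|^2d\chi.\tag{13}$$

It suffices to prove this for $F=(t+u)^{-2}$, uniformly in $\operatorname{Re}u\ge0$, $u\ne0$. The case of $\Omega$ then follows from the limit described after (5). A Feynman parameter covers every product $[(t+u_1)(t+u_2)]^{-1}$, and hence $D$, and $G$ with a constant coupling.

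For the running coupling we use the identity

$$\frac1{\ln w}=\frac1{w-1}+\int_0^\infty\frac{du}{(w+u)(\pi^2+\ln^2u)}.$$

It gives $\alpha_s(t)/t=\int d\rho(u)\,[t^{-1}-(t+u)^{-1}]$, with a positive measure $\rho$ on $u>0$ of total mass $\alpha_s(0)$. So $G$ is again a superposition of such products, with finite total weight.

For $F=(t+u)^{-2}$, Neumann's formula for the Legendre functions $Q_l$ gives

$$F_l=-\frac{\pi\,Q_l'(Z_u)}{ss'},\qquad Z_u=1+\frac{t_0+u}{2ss'}.$$

These functions satisfy $(Z+1)(Q_{l+1}'-Q_l')=(l+1)(Q_l+Q_{l+1})$. The representation $Q_l(Z)=2^{-l-1}\int_{-1}^1(1-z^2)^l(Z-z)^{-l-1}dz$ shows that $|Q_l(Z_u)|$ and $|Q_{l+1}(Z_u)|$ are at most $Q_l(Z_0)$. Hence

$$|F_{l+1}-F_l|\le\frac{\pi(l+1)}{ss'}\,Q_l(Z_0).$$

The function $Q_l(Z_0)$ is the $l$-th partial wave of $1/(2\pi t)=\sum_{k\in\mathbb Z}e^{-|k|x}/(4\pi\sinh x)$. By (11), it is the kernel of the operator

$$\sum_{k\in\mathbb Z}(\lambda_l^2+k^2)^{-1}\le\lambda_l^{-2}+\pi\lambda_l^{-1}\le(1+\pi)\,r_l^{-1}.$$

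We apply this inequality to $e^{\chi/2}|f|/s$ and use $e^\chi/s\le2\coth\chi$. This proves (13).

**Commuting with $e^{\pm\chi/2}$.** For the same three operators,

$$\big\|e^{\pm\chi/2}F_l\,e^{\mp\chi/2}-F_l\big\|\le c.\tag{14}$$

The kernel to be estimated is $(e^{\pm\Delta/2}-1)F_l(\chi,\chi')$, and (4) gives $|F_l|\le\pi\int_{t_0}^\infty|F|\,dt$. For $D$ and $G$ we have $|F|\lesssim1/[t(1+t)]$, so $|F_l|\lesssim\ln(1+1/t_0)$. The kernel is then bounded by an integrable function of $\Delta$, which proves (14) in these two cases.

For $\Omega$ we have $|\Omega_l|\le1/(\pi t_0)$ off the diagonal, and $(e^{\pm\Delta/2}-1\mp\Delta/2)/t_0$ is integrable. It remains to bound the commutator $[\chi,\Omega_l]$. With $R_k=(\lambda_l^2+k^2)^{-1}$,

$$\Omega_l=\frac1\pi+\frac2\pi\sum_{k\ge1}(1-k^2R_k),\qquad[\chi,\Omega_l]=\frac4\pi\sum_{k\ge1}k^2R_k\,\partial_\chi R_k.$$

The inequality $\|g'\|\le\|\lambda_lg\|$ implies $|\langle g,g'\rangle|\le\langle g,\lambda_lg\rangle$ [13]. Since $\sum_{k\ge1}k^2\lambda/(\lambda^2+k^2)^2\le\pi/2$, the commutator has norm at most 2.

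**Reduction to two coupled channels.** The function $U\psi$ has total angular momentum $J$ and spin 0 or 1. It therefore contains only $l=J$ and $l=J\pm1$. Its spin-angular norm at given $\chi$ is at most $e^{\chi/2}$ times that of $\psi$. By (13), replacing $\lambda_{J\pm1}$ with $\lambda_J$ in (6) changes $\langle\psi,H\psi\rangle$ by at most $c\int\coth\chi\,(|\xi|^2+|\eta|^2)\,d\chi$.

After this replacement $M_1$ and $M_2$ act on $\chi$ only, so both spinors have the same direction $\mathbf e$. The matrices $\beta_1$, $\beta_1\gamma_1^5$ and the components of $\boldsymbol\alpha_1$ transverse to $\mathbf e$ all anticommute with $\boldsymbol\alpha_1\cdot\mathbf e$. This gives

$$U^\dagger(\chi)\Theta_VU(\chi')=e^{-(\chi+\chi')\boldsymbol\alpha_2\cdot\mathbf e/2}+X_V\sinh\tfrac\Delta2,$$

$$U^\dagger(\chi)\Theta_SU(\chi')=\beta_2\cosh\tfrac\Delta2+X_S\sinh\tfrac\Delta2,$$

with bounded matrices $X_V$ and $X_S$ that depend only on $\mathbf e$. By (14), the terms with $\sinh(\Delta/2)$ and $\cosh(\Delta/2)-1$ contribute bounded operators.

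We drop these and the other bounded terms. With all operators now taken at $l=J$, what remains is

$$h[\psi]=\langle e^{\chi/2}\xi,(A+K)e^{\chi/2}\xi\rangle+\langle e^{-\chi/2}\eta,Ae^{-\chi/2}\eta\rangle+2\operatorname{Re}\langle\xi,B\eta\rangle.\tag{15}$$

We have shown that, for some constant $c_0$,

$$h_-[\psi]\le\langle\psi,H\psi\rangle\le h_+[\psi],\qquad h_\pm[\psi]=h[\psi]\pm c_0\int\coth\chi\,(|\xi|^2+|\eta|^2)\,d\chi.\tag{16}$$

**Negative-energy states.** Let $\nu=(-e^{-\chi}\zeta,\zeta)\in\mathcal D_-$ and $f=e^{-\chi/2}\zeta$. Equations (14) and (15) give

$$h[\nu]\le-2(1-2y)\sigma\langle f,\Omega f\rangle+c\|\zeta\|^2.$$

By (11), $\langle f,\Omega f\rangle\ge L\int(\coth\chi-1)|\zeta|^2d\chi$. For large $J$ this absorbs the singular part of the last term in $h_+$, because $y\le y_0<1/2$. Hence

$$h_+[\nu]\le c\|\nu\|^2,\qquad\mu_-\le c.\tag{17}$$

**The classical problem.** Put $r=L/s$, $a=m+y\sigma r$ and $b=(1-y)\sigma r$. If $\Omega$ is replaced by $r$ and $K$ is omitted, (15) reduces to the matrix

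$$\mathsf h(\chi)=\begin{pmatrix}ae^\chi&b\\ b&ae^{-\chi}\end{pmatrix}.$$

Its expectation value in the vector $(\cos\frac\varphi2,\sin\frac\varphi2)$ is

$$\mathcal E(\chi,\varphi)=m(\cosh\chi+s\cos\varphi)+y\sigma L(\coth\chi+\cos\varphi)+(1-y)\sigma L\,\frac{\sin\varphi}{s}.\tag{18}$$

The larger eigenvalue is $a\cosh\chi+E$, with $E=(a^2s^2+b^2)^{1/2}$. It is attained at $\sin\varphi=b/E$, with $0<\varphi<\pi/2$. Since $Q=as$, this eigenvalue is the function minimized in (9).

A star marks quantities at the minimum. There $\partial_\chi\mathcal E=0$, that is,

$$m(s_*+\cos\varphi_*\cosh\chi_*)=\frac{y\sigma L}{s_*^2}+\frac{b_*^2}{E_*}\coth\chi_*.\tag{19}$$

Every term of (18) is convex in $\chi$. Therefore $\mathcal E(\chi,\varphi_*)\ge\mu_{\rm cl}$ for all $\chi$.

If $s_*\le1$, the left side of (19) is bounded, while $E_*\lesssim r_*$ makes the right side at least $L/c$. So $s_*>1$ for large $J$, and (19) becomes

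$$s_*\asymp\frac{yL}{s_*^2}+\frac{r_*^2}{E_*}\asymp\frac{yL}{s_*^2}+\frac{L\sin\varphi_*}{s_*}.\tag{20}$$

We insert in turn $E_*\ge b_*$, $E_*\ge y\sigma L$, $E_*\lesssim L$ and $E_*\le\mu_{\rm cl}$, and obtain

$$s_*^2\lesssim L,\qquad ys_*^3\lesssim L,\qquad L\lesssim s_*^3,\qquad r_*^2\lesssim s_*\mu_{\rm cl}.\tag{21}$$

In particular, $s_*$ and $\mu_{\rm cl}$ tend to infinity with $J$. Equations (18) and (20) also give

$$\mu_{\rm cl}=y\sigma L(1+\cos\varphi_*)+O(s_*),\qquad s_*^2\lesssim L(y+\sin\varphi_*),\tag{22}$$

as well as $\partial_\chi^2\mathcal E(\chi,\varphi_*)\lesssim s_*$ for $|\chi-\chi_*|\le1$.

The states

$$\psi_g=\big(g\cos\tfrac{\varphi_*}2,\ g\sin\tfrac{\varphi_*}2\big)$$

form a complement of $\mathcal D_-$ in $\mathcal D$. The spaces $X$ in (8) may therefore be chosen among them instead of in $\mathcal D_+$.

**Lower bound.** We know that $\hat M_1-y\sigma\lambda$ is at least $\delta$, and also at least $m-c/(1+\lambda)$. For a sufficiently large constant $u_0$ it follows that

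$$\hat M_1(\lambda)\ge y\sigma\lambda+m-(m-\delta/2)\frac{u_0}{\lambda+u_0}.$$

Indeed, the first bound implies this for $\lambda\le u_0\delta/2m$, and the second for larger $\lambda$. By (11), $M_1\ge a-\varrho$, where the function $\varrho(\chi)$ obeys $\varrho\le\min(m-\delta/2,\ cs/L)$. Also $A\ge a$ and $B\ge b$. Hence

$$h_-[\psi_g]\ge\int\mathcal F\,|g|^2d\chi,\qquad\mathcal F=\mathcal E(\chi,\varphi_*)-e^\chi\varrho\cos^2\tfrac{\varphi_*}2-c_0\coth\chi.$$

We estimate $\mathcal F$ in three regions.

1. For $s\ge N\sqrt L$ we have $\mathcal F\ge y\sigma L(1+\cos\varphi_*)+\delta s/2-c$. By (21) and (22), this exceeds $\mu_{\rm cl}$ if the constant $N$ is large enough.
2. For $1\le s\le N\sqrt L$, both $e^\chi\varrho$ and $\coth\chi$ are bounded, so $\mathcal F\ge\mu_{\rm cl}-c$.
3. For $s\le1$ we have $\mathcal F\ge y\sigma L(1+\cos\varphi_*)+[L(y+\sin\varphi_*)/c-c]/s$. By (22), this exceeds $\mu_{\rm cl}$ for large $J$.

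Thus $\mu_{J,1}\ge\mu_{\rm cl}-c$. For large $J$ this is above $\mu_-$, so the theorem of [12] applies.

To prove discreteness, we use instead $B\ge\frac12b+\frac12(1-y)\sigma\lambda_J$. Since $L\sin\varphi_*=Lb_*/E_*\ge r_*/c\to\infty$, the term $\frac12b\sin\varphi_*$ dominates the singular part of $c_0\coth\chi$. At fixed large $J$ we then have

$$h_-[\psi_g]\ge\epsilon_J\langle g,(\lambda_J+e^\chi)g\rangle-c\|g\|^2,\qquad\epsilon_J>0.$$

The form domain of $\lambda_J+e^\chi$ is compactly embedded in $L^2$, by Rellich's criterion. Hence $\mu_{J,n}\to\infty$ as $n\to\infty$, and there is no essential spectrum above $\mu_-$.

**Upper bound.** Fix an $n$-dimensional space of test functions $\gamma$ on $(-1,1)$, and put $g(\chi)=\gamma\big(\sqrt{s_*}\,(\chi-\chi_*)\big)$. Constants in estimates involving $g$ may depend on $n$. We have $\|g'\|\lesssim\sqrt{s_*}\|g\|$ and $\|g''\|\lesssim s_*\|g\|$.

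We apply (12) to $g$ and to $e^{\pm\chi/2}g$, and bound $K$ and $\Omega-\lambda_J$ by $c/r$, using (11). This gives

$$h_+[\psi_g]\le\int\mathcal E(\chi,\varphi_*)|g|^2d\chi+c\Big(1+\frac{s_*^2}L+\frac{ys_*^3}L\Big)\|g\|^2\le(\mu_{\rm cl}+c)\|g\|^2.\tag{23}$$

The last step uses (21) and the bound on $\partial_\chi^2\mathcal E$.

It remains to control the coupling to $\nu=(-e^{-\chi}\zeta,\zeta)$. Writing $\psi_g=(\xi,\eta)$, we obtain from (14) and (15)

$$h_+(\nu,\psi_g)-\mu_{\rm cl}\langle\nu,\psi_g\rangle=\big\langle\zeta,\ (B-A)\xi-e^{-\chi}(B-A)\eta-\mu_{\rm cl}(\eta-e^{-\chi}\xi)\big\rangle+O(\|\zeta\|\|g\|).$$

The scalar product vanishes if $\Omega$ is replaced by $r_*$ and $e^{-\chi}$ by $e^{-\chi_*}$, because $\psi_g$ is pointwise an eigenvector of $\mathsf h(\chi_*)$ with eigenvalue $\mu_{\rm cl}$. By (21), the error of the first replacement is controlled by

$$\|(\Omega-r_*)g\|\le\|g\|+\frac{\|(\lambda_J^2-r_*^2)g\|}{r_*}\lesssim\Big(1+\frac{s_*}{r_*}+\frac{r_*}{\sqrt{s_*}}\Big)\|g\|\lesssim\sqrt{\mu_{\rm cl}}\,\|g\|.$$

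The second replacement costs at most $c\,\mu_{\rm cl}s_*^{-3/2}\|g\|$. This is also $O(\sqrt{\mu_{\rm cl}}\,\|g\|)$, because $\mu_{\rm cl}\lesssim L\lesssim s_*^3$.

Together with (17) and (23), we find for large $J$

$$h_+[\psi_g+\nu]-\mu_{\rm cl}\|\psi_g+\nu\|^2\le c\|g\|^2+c\sqrt{\mu_{\rm cl}}\,\|g\|\|\nu\|-\tfrac12\mu_{\rm cl}\|\nu\|^2\lesssim\|g\|^2.$$

Projection onto $\mathcal D_+$ shows that $\|g\|\le2\|\psi_g+\nu\|$. By (8) and (16), $\mu_{J,n}\le\mu_{\rm cl}+c_n$. This completes the proof of the theorem. ∎

## 4 Analytical results and conclusions

The trajectories follow by expanding $\mu_{\rm cl}=\min_\chi(a\cosh\chi+E)$.

For $y=0$ the minimum lies at $s\asymp\sqrt L$, where $\cosh\chi=s+O(1/s)$. The function $ms+(m^2s^2+\sigma^2L^2/s^2)^{1/2}$ is smallest at $s^2=\sigma L/(\sqrt3\,m)$, where it equals $3ms$.

For fixed $y>0$, Eq. (21) gives $s_*\asymp L^{1/3}$. In that range

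$$a\cosh\chi+E=2y\sigma L+2ms+\frac{[y^2+(1-y)^2]\,\sigma L}{2ys^2}+O(L^{-1/3}).$$

We minimize over $s$ and restore $m_1$, so that $m=m_1-C+yw_0$. The theorem then gives, for every fixed $n$ and either parity,

$$\mu_{J,n}^2=3\sqrt3\,\sigma\Big(1-\frac C{m_1}\Big)J+O(J^{1/2})\qquad(y=0),\tag{24}$$

$$\mu_{J,n}=\frac{2y\sigma}{m_1}\,J+3\left[\frac{y^2+(1-y)^2}{2y}\,\frac{\sigma m^2}{m_1}\,J\right]^{1/3}+O(1)\qquad(0<y<\tfrac12).\tag{25}$$

**The ratio $\mu_{J,n}^2/J$ therefore has a finite limit if and only if $y=0$.** The leading terms do not depend on $m_2$, the cutoffs, the pseudoscalar weight $\kappa$, or the strength and running of $\alpha_s$. Within (7), no adjustment of these parameters can compensate for a vector admixture.

The mechanism is visible in (9). A vector interaction with an on-shell quark adds to the mass of that quark. The effective momentum $Q$ then contains the term $y\sigma L/m_1$, which cannot be reduced by increasing the distance $r$. This term disappears when $m_1\to\infty$ is taken first, so there is no conflict with the linear trajectories of the one-body limit [1].

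Condition (7) is easily checked from the published parameters, with quark 1 a charm or bottom quark. All seven models of [6] have $\delta>0.1$ for $y_0=0.3$. The three models of [8], which have $y=0$ and $C\approx0$, have $\delta>0.09$. Table 1 shows three examples. Models M0$_{\rm S3}$ and M1$_{\rm S3}$ describe the same 39 measured masses with rms deviations of 31 and 30 MeV, yet they obey different power laws.

**Table 1.** Leading high-spin behavior from (24) and (25), with $\mu$ in GeV.

| Model | $y$ | Quark 1 = charm | Quark 1 = bottom |
|---|---|---|---|
| M0$_{\rm S3}$ [6] | 0 | $\mu^2\simeq0.88\,J$ | $\mu^2\simeq1.01\,J$ |
| M1$_{\rm S3}$ [6] | 0.20 | $\mu\simeq0.052\,J$ | $\mu\simeq0.017\,J$ |
| 49-state fit [8] | 0 | $\mu^2\simeq0.91\,J$ | $\mu^2\simeq0.91\,J$ |

Equation (24) also shows that the covariant constant $C$ changes the Regge slope. For flavor-independent $\sigma$ and $C$, the trajectories are linear with a common slope exactly when $y=0$ and $C=0$. The slope is then $1/(3\sqrt3\,\sigma)$, about 21% above the string value $1/(2\pi\sigma)$. Requiring linear, universal trajectories thus singles out the two values found in the models of [8], where $y=0$ was assumed and $C\approx0$ emerged from the fits.

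These results are asymptotic, and we have not evaluated the constants in (10). Because (10) is uniform in $y$, it also describes the crossover between (24) and (25), which occurs where the two terms of $Q$ are comparable, at $J\sim m_1^2/(y^2\sigma)$. For charm and $y=0.2$ this is a few hundred. The condition $y=0$ therefore expresses consistency with Regge behavior and is not a bound extracted from measured states.

We have not treated $y\ge1/2$, where the one-body limit already ceases to confine [9]. It remains open whether the same dichotomy holds for the charge-conjugation-symmetric two- and four-channel equations.
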